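\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Deciding Equality in Proposition Algebra with Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tr}{\ensuremath{T}}
\newcommand{\fa}{\ensuremath{F}}
\newcommand{\lef}{\triangleleft}
\newcommand{\rig}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pos}{\mathcal U}
\newcommand{\Compare}{\mathsf{compare}}
\newcommand{\Split}{\mathsf{split}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
In the projective limit model of proposition algebra, two infinite
propositional statements are equal if all their projections are equal. For
statements defined by unrestricted guarded recursion, deciding this is an
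equivalence problem for deterministic pushdown automata. We prove that one
projection of single-exponential depth suffices, and that equality is
decidable in polynomial space, whenever one of the two specifications is
nondegenerate. The depth is optimal up to a constant factor in the exponent.
If the shortest terminating evaluations have polynomial length, then both the
depth and the running time are polynomial.

Nondegeneracy can be checked in polynomial time. It holds for every
specification built from the sequential connectives in which each operand can
return both truth values. The proof follows two disjoint evaluation paths
through a statement. These paths locate both continuations in every
decomposition of the statement, although decompositions are not unique. The
method extends to any number of truth values. We leave open the case that both
specifications are degenerate.
\end{abstract}

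\section{Introduction}
\label{sec:intro}
A condition in a sequential program is evaluated one atomic test at a time, and
each test may affect the answers to later ones. The proposition algebra of
Bergstra and Ponse~\cite{BP08} describes such conditions by means of the
constants $\tr$ and $\fa$ and the conditional $y\lef x\rig z$, read as
\emph{if $x$ then $y$ else $z$}. When nothing is assumed about side effects, a
propositional statement is determined by the tree of its evaluations. The
projective limit model of~\cite{BP08} adds the infinite trees, and with them
recursion.

Equality in this model amounts to infinitely many equations
$\pi_k(P)=\pi_k(Q)$ between finite projections. To use the model in a decision
procedure one needs to know how many of these equations suffice. For the finite
linear specifications of~\cite{BP08} this is a question about finite automata.
It changes in character once a recursion variable may itself be used as a
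condition, as in $X\wedge c$. Evaluation then needs a stack, and a variable
becomes a recursive procedure with two exits. Equality is decidable by
S\'enizergues' theorem on deterministic pushdown automata~\cite{Sen01}, but the
general bounds in~\cite{Sti02,Jan14} are towers of exponentials. For procedures
with one exit, that is, for simple grammars, efficient algorithms have long
been known~\cite{Cau89,HJM96}. They rest on a unique decomposition property
that fails for two exits.

We give an optimal bound on the projection depth for a class of two-exit
specifications that we call \emph{nondegenerate}. It contains all
specifications over negation and sequential conjunction, disjunction,
implication and bi-implication in which each operand can return both truth
values. There is no restriction on the form of the recursion beyond
guardedness. Let $P$ have a nondegenerate specification and $Q$ an arbitrary
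one, with $n$ variables together. We show that
\[
\pi_N(P)=\pi_N(Q)\quad\text{implies}\quad P=Q,\qquad\text{for some }N=2^{O(n)},
\]
and that $P=Q$ is decidable in polynomial space. More precisely, $N$ and the
running time are polynomial in $n$ and the \emph{norm}, which measures the
length of shortest terminating evaluations. We know of no earlier
single-exponential bound for this class. The result stops short of covering
all pairs of specifications: we need one of the two to be nondegenerate.

Section~\ref{sec:motiv} gives examples that show what has to be overcome. In
Section~\ref{sec:rec} we define recursive specifications and state the main
theorem. Section~\ref{sec:link} introduces the disjoint paths on which the proof
is based. In Section~\ref{sec:test} we define a test for equality, and in
Sections~\ref{sec:sound} and~\ref{sec:compl} we prove it sound and complete.
The main theorem is proved in Section~\ref{sec:main} and extended to more truth
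values in Section~\ref{sec:many}. Section~\ref{sec:conc} contains open questions
and a discussion of related work.

\section{Motivation for a bound on projections}
\label{sec:motiv}
We write $\wedge$ and $\vee$ for the left-sequential connectives, so
\[
\neg x=\fa\lef x\rig\tr,\qquad
x\wedge y=y\lef x\rig\fa,\qquad
x\vee y=\tr\lef x\rig y.
\]
Three difficulties occur already with $\wedge$ and $\vee$ alone.

\begin{enumerate}
\item
\emph{There are infinitely many states.} Let $X=a\vee(b\wedge(X\wedge c))$.
After $k$ repetitions of the answers $\fa,\tr$, what remains to be evaluated is
$X\wedge c\wedge\dots\wedge c$ with $k$ copies of $c$. Its shortest evaluation
to $\tr$ has length $k+1$. These remainders are all different, so $X$ has no
finite linear specification.

\item
\label{ex:lower}
\emph{Differences can be exponentially deep.} Let $X_0=a$ and
$X_{i+1}=X_i\wedge X_i$. Then $X_k\ne X_{k+1}$, although
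$\pi_{2^k}(X_k)=\pi_{2^k}(X_{k+1})$.

\item
\label{ex:cross}
\emph{A statement can be both a conjunction and a disjunction.} Let
$R=b\vee S$ and $S=c\wedge R$. Then
\[
(a\vee c)\wedge R\;=\;R\lef a\rig S\;=\;(a\wedge b)\vee S.
\]
The two outer decompositions cross. The continuation $R$ on the left is
reached inside the first operand on the right, and $S$ is reached inside the
first operand on the left. So one cannot compare statements by cancelling the
shorter first operand against the longer one, as is done for simple grammars.
\end{enumerate}
All three specifications are nondegenerate in the sense defined below.

\section{Recursive specifications}
\label{sec:rec}
In this section we fix notation and state the main theorem. Let $A$ be a set of
atoms and let $B=\{\tr,\fa\}$.

A \emph{statement} is a finite or infinite binary tree with atoms at its inner
nodes and elements of $B$ at its leaves. The children of a node are indexed by
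$B$. An atom $a$ also denotes the tree $\tr\lef a\rig\fa$. These trees are the
elements of the projective limit model. A \emph{path} is a word $p\in B^*$, and
$P/p$ is the subtree of $P$ at $p$, if there is one. A path \emph{passes
through the leaf $j$ of $P$} if it has a prefix $p$ with $P/p=j$. When we call
two leaves different, we mean that their labels differ.

A \emph{pair} $\xi=(\xi_\tr,\xi_\fa)$ consists of two statements. We write
\[
P\xi\quad\text{for}\quad\xi_\tr\lef P\rig\xi_\fa,
\]
which is the result of replacing each leaf $j$ of $P$ by $\xi_j$. Pairs are
multiplied by $(\xi\eta)_j=\xi_j\eta$. This product is associative and has unit
$(\tr,\fa)$.

We write $P\sim_kQ$ if $P$ and $Q$ have the same nodes and labels at all paths
of length less than $k$. For $k\ge1$ this says that $\pi_k(P)=\pi_k(Q)$. On
pairs, $\sim_k$ is taken componentwise. Two facts will be used without comment:
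\begin{itemize}
\item if $P\sim_kQ$, $|p|<k$ and $P/p$ is defined, then $Q/p$ is defined and
$P/p\sim_{k-|p|}Q/p$;
\item if $P\sim_kQ$ and $\xi\sim_k\eta$, then $P\xi\sim_kQ\eta$.
\end{itemize}

\begin{definition}
A \textbf{specification} has finitely many variables, and for each variable $X$
one equation
\[
X=a\qquad\text{or}\qquad X=Y\lef U\rig Z.
\]
Here $a\in A$, the \textbf{condition} $U$ is a variable, and $Y,Z$ are variables
or elements of $B$. We call $(Y,Z)$ a \textbf{branch pair}. Specifications are
required to be guarded: passing repeatedly from a variable to its condition
never leads back to the same variable.
\end{definition}

Larger right-hand sides are brought into this form by removing constant
conditions and naming subterms. Guardedness gives each specification a unique
solution, and we identify a variable with its value.

Let $\Gamma$ be the set of branch pairs of a specification with $n$ variables.
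A word $\omega\in\Gamma^*$ denotes the product of its letters. A \emph{term} is
an element of $B$, called a leaf, or an expression $a\omega$ with $a\in A$ and
$\omega\in\Gamma^*$. The \emph{length} of $a\omega$ is $|\omega|$. By following
conditions we write each variable $X$ as a term $a_X\omega_X$ of length less
than $n$. Subtrees of terms are again terms: $(a\omega)/i=[\omega]_i$, where
\begin{equation}
\label{eq:step}
[\eps]_i=i,\qquad
[M\omega]_i=
\begin{cases}
[\omega]_j&\text{if $M_i=j\in B$},\\
a_X\omega_X\omega&\text{if $M_i$ is the variable $X$}.
\end{cases}
\end{equation}
For a term $c$, we take $c/p$ to be the term computed by this rule. Each answer
increases the length by less than $n$. The rule describes a pushdown automaton
whose stack holds $\omega$ and whose control passes on one truth value when it
pops. For $c=aM_1\cdots M_k$ and $0\le r\le k$ we put
\[
c_r=aM_1\cdots M_r.
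\]

Let $\|P\|_j\in\mathbb N\cup\{\infty\}$ be the length of a shortest path to a
leaf $j$ of $P$. The \emph{norm} $\nu$ of a specification is the largest finite
value of $\|X\|_j$ for a variable $X$. We have
\[
\|a\|_j=1,\qquad \|UM\|_j=\min_{i\in B}\,(\|U\|_i+\|M_i\|_j).
\]
A shortest path can be derived from these equations without repeating a
combination $(X,j)$ along a branch of the derivation. Hence $\nu\le4^n$.
Iterating the equations $2n$ times computes all values $\|X\|_j$ in polynomial
time, together with straight-line programs for shortest paths.

\begin{definition}
A branch pair $(Y,Z)$ is \textbf{skew} if
\[
\|Y\|_\tr+\|Z\|_\fa\;\ne\;\|Y\|_\fa+\|Z\|_\tr.
\]
It is \textbf{complementary} if $Y$ has a leaf and the equation for $Z$ is
$Z=\neg Y$. A specification is \textbf{nondegenerate} if each of its branch
pairs is skew or complementary.
\end{definition}

By the preceding remarks, nondegeneracy is decidable in polynomial time.

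\begin{theorem}
\label{thm:main}
Let $P$ be a variable of a nondegenerate specification and $Q$ a variable of an
arbitrary specification. Suppose that the two together have $n$ variables and
norm $\nu$.
\begin{enumerate}
\item There is a number $N$, given by a fixed polynomial in $n$ and $\nu$, such
that $\pi_N(P)=\pi_N(Q)$ implies $P=Q$. In particular, $N=2^{O(n)}$.
\item Whether $P=Q$ is decidable in time polynomial in the input length
and $\nu$.
\item Whether $P=Q$ is decidable in space polynomial in the input length.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:main}. Example~\ref{ex:lower} in
Section~\ref{sec:motiv} shows that $2^{O(n)}$ cannot be replaced by $2^{o(n)}$.

\begin{corollary}
The conclusions of Theorem~\ref{thm:main} hold if $P$ is defined by guarded
recursion from atoms, negation, and left- or right-sequential conjunction,
disjunction, implication and bi-implication, and each operand can return both
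truth values.
\end{corollary}

\begin{proof}
The defining equations of these connectives in~\cite{BP08} give branch pairs of
the forms $(\fa,\tr)$, $(Y,\fa)$, $(Y,\tr)$, $(\tr,Y)$ and $(Y,\neg Y)$, where
$Y$ has both leaves. The last form is complementary. For each of the others,
exactly one of the two sums in the definition of skewness is finite.
\end{proof}

\section{Linkages}
\label{sec:link}
In this section we attach two disjoint paths to each term. They are disjoint in
a strong sense: the subtrees along them differ from each other at bounded depth.

\begin{definition}
An \textbf{$L$-linkage} of a pair $\xi$ consists of paths $w_\tr,w_\fa$ of
length less than $L$ with the following properties. Each $\xi_i/w_i$ is a leaf.
Moreover, call $(i,p)$ a \textbf{place} if $p$ is a prefix of $w_i$, and call
$\xi_i/p$ its \textbf{value}. Then no two distinct places have $\sim_L$-related
values.
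\end{definition}

In particular the two paths end in different leaves. An $L$-linkage is also an
$L'$-linkage for each $L'\ge L$.

\begin{lemma}
\label{lem:base}
Each skew or complementary branch pair has a $(\nu+1)$-linkage that consists of
shortest paths.
\end{lemma}

\begin{proof}
If $u\sim_{\nu+1}v$ and $\|u\|_j\le\nu$, then $\|u\|_j=\|v\|_j$. This separates
any two places on one shortest path, so it remains to compare places on
different paths.

Let $(Y,Z)$ be skew, say with $\|Y\|_\tr+\|Z\|_\fa<\|Y\|_\fa+\|Z\|_\tr$. The
other case is symmetric. Take shortest paths from $Y$ to $\tr$ and from $Z$ to
$\fa$. If $Y/p\sim_{\nu+1}Z/q$ for prefixes $p$ and $q$ of these, then
\[
\|Y\|_\fa+\|Z\|_\tr\le|p|+\|Z/q\|_\fa+|q|+\|Y/p\|_\tr=\|Y\|_\tr+\|Z\|_\fa,
\]
a contradiction.

For $(Y,\neg Y)$, use in both components a path $w$ from $Y$ to a nearest leaf.
Prefixes of different lengths give values with different distances to a nearest
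leaf. The values $Y/p$ and $(\neg Y)/p$ have opposite leaves at the remainder
of $w$.
\end{proof}

Suppose now that for each $M\in\Gamma$ we have chosen paths $w_\tr(M)$ and
$w_\fa(M)$ of length less than $e$, leading from $M_\tr$ and $M_\fa$ to
different leaves. We extend the choice to words by
\[
w_i(\eps)=\eps,\qquad
w_i(\omega M)=w_i(\omega)\,w_j(M)\quad\text{where }j=\omega_i/w_i(\omega).
\]
The \emph{tracks} of the term $a\omega$ are the two paths $i\,w_i(\omega)$ for
$i\in B$. They end in different leaves, and the tracks of $c_r$ are prefixes of
those of $c$. For the rest of this section we assume that the chosen paths are
$e$-linkages.

\begin{lemma}
\label{lem:product}
For each $\omega\in\Gamma^*$, the paths $w_i(\omega)$ form a
$(2e|\omega|+1)$-linkage of $\omega$.
\end{lemma}

\begin{proof}
We first show that for a statement $s$ that is not a leaf, and a place $(j,q)$
of $M\in\Gamma$,
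\begin{equation}
\label{eq:above}
sM\not\sim_{2e}M_j/q.
\end{equation}
Suppose otherwise, and write $w_j(M)=qr$. Then $(sM)/r$ is a leaf, so $r$ has a
nonempty prefix $r'$ such that $s/r'$ is a leaf $l$. It follows that
$M_l\sim_eM_j/qr'$. This is impossible, because $(l,\eps)$ and $(j,qr')$ are
distinct places.

The lemma holds for the empty word. Suppose it holds for $\omega$, and put
$L=2e|\omega|+1$. The paths $w_i(\omega M)$ have length less than $L+e$. Their
places are of two kinds. First come the non-final places of $\omega$, whose
values are now of the form $sM$ with $s$ not a leaf. Then come the places of
$M$, each occurring once. Two places of the second kind are separated by
assumption, and places of different kinds by~\eqref{eq:above}.

Consider distinct places of the first kind, with values $sM$ and $s'M$. The
labels of $s$ and $s'$ differ at some path $r$ with $|r|<L$. If both labels are
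atoms, they survive the substitution of $M$. If one or both are leaves, then
$(s/r)M\not\sim_{2e}(s'/r)M$, by~\eqref{eq:above} with $q=\eps$ or because
$M_\tr\not\sim_eM_\fa$. In all cases $sM\not\sim_{L+2e}s'M$.
\end{proof}

The next lemma says that the tracks of a term find both continuations in any
decomposition of it, and never return to the part above these continuations.

\begin{lemma}[Crossing]
\label{lem:cross}
Let $c=a\omega$ and $L\ge2e|\omega|+1$. Let $g,s$ be statements, with $s$ not a
leaf, and let $\eta$ be a pair.
\begin{enumerate}
\item If $c\sim_{3L}s\eta$, then the two tracks of $c$ pass through different
leaves of $s$.
\item If $c\sim_{3L}s\eta$, and $q$ is a nonempty prefix of a track of $c$ with
$c/q\sim_{2L}g\eta$, then $s/q$ is defined.
\item If $\omega_j\sim_{2L}g\omega$, then $g$ is the leaf $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tracks have length at most $L$. Their nonempty prefixes correspond to the
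places of $\omega$. By Lemma~\ref{lem:product}, distinct nonempty prefixes
therefore lead to subtrees of $c$ that are not $\sim_L$-related.

(1) Each track leads to a leaf of $s\eta$. So it has a nonempty prefix $p$ such
that $s/p$ is a leaf $j$, and then $c/p\sim_L\eta_j$. Hence the two tracks
cannot give the same $j$. Write $p_j$ for the prefix that gives $j$.

(2) The remainder of the track after $q$ leads to a leaf of $g\eta$, so it
passes through a leaf $j$ of $g$. This gives a prefix $q'$ of the track that
extends $q$ and satisfies $c/q'\sim_L\eta_j\sim_Lc/p_j$. Hence $q'=p_j$, and
$s/q$ is defined.

(3) The path $w_j(\omega)$ leads to a leaf of $g\omega$, so it has a prefix $p$
such that $g/p$ is a leaf $l$. Then $\omega_j/p\sim_L\omega_l$, whence
$(j,p)=(l,\eps)$.
\end{proof}

\section{A test for equality}
\label{sec:test}
In this section we reduce an equation between two variables to polynomially
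many conditional equations. The reduction is syntactic. It uses chosen paths
$w_i(M)$ of length less than $e$ that end in different leaves, but it does not
need to know whether they are linkages.

A \emph{goal} is a triple $(c,d,E)$, where $c$ and $d$ are terms other than
leaves and $E$ is a set of \emph{hypotheses}. A hypothesis has the form
$y_j=gx$ or $x_j=gy$, with $j\in B$ and $g$ a term. Here $x$ and $y$ range over
pairs, and the goal asserts that $E$ implies $cx=dy$. In the goals below, $E$
has at most one hypothesis for each left-hand side.

Let $\Pos$ be the set of terms $M_i/p$, where $M\in\Gamma$, $i\in B$ and $p$ is
a proper prefix of $w_i(M)$. We use three kinds of goals.
\begin{itemize}
\item
For $u,v\in\Pos$, the \emph{overlap goal} $O(u,v)=(u,v,E)$ has the following
hypotheses. If $q$ is the track of $v$ that ends in $j$ and $u/q$ is defined,
then $E$ contains $y_j=(u/q)x$. If $q$ is the track of $u$ that ends in $j$ and
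$v/q$ is defined, then $E$ contains $x_j=(v/q)y$.

\item
A \emph{step goal} has the form
\[
\bigl(g/p,\;X,\;\{y_\tr=(g/p_\tr)x,\;y_\fa=(g/p_\fa)x\}\bigr).
\]
Here $X$ is a variable, $g$ is the term in a hypothesis of an overlap goal, and
$p,p_\tr,p_\fa$ are prefixes of tracks of $g$.

\item
A \emph{plain goal} has the form $(c,d,\{y_\tr=\tr x,\;y_\fa=\fa x\})$. Its
hypotheses say that $y=x$.
\end{itemize}
An overlap goal may have hypotheses in both directions. This accommodates
crossing decompositions as in Example~\ref{ex:cross} of
Section~\ref{sec:motiv}.

We define three operations that produce goals. An operation \emph{fails} if one
of its requirements is not met, or if an operation that it calls fails.

\paragraph{The operation $\Compare(g,d)$.}
If one of the terms $g,d$ is a leaf, require that they are the same leaf.
Otherwise produce the plain goal for $g$ and $d$.

\paragraph{The operation $\Split(g,d)$.}
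If one of the terms $g,d$ is a leaf, require that they are the same leaf.
Otherwise let $d=aN_1\cdots N_k$ and proceed as follows.
\begin{enumerate}
\item Require that $g$ begins with the atom $a$.
\item For $0\le r\le k$, require that the two tracks of $g$ pass through
different leaves of $d_r$. Let $p_{r,j}$ be the prefix of a track with
$d_r/p_{r,j}=j$.
\item Require that $g/p_{k,j}=j$ for both $j$.
\item Whenever $r<k$ and $(N_{r+1})_j$ is a variable $X$, require that
$g/p_{r,j}$ is not a leaf, and produce
\[
\bigl(g/p_{r,j},\;X,\;\{y_l=(g/p_{r+1,l})x\mid l\in B\}\bigr).
\]
\end{enumerate}

\paragraph{Expansion of a goal $(c,d,E)$.}
A \emph{checkpoint} is a prefix of a track of $c$ that leads to a leaf of some
$d_s$, or a prefix of a track of $d$ that leads to a leaf of some $c_r$.
Checkpoints are nonempty, and the one-letter paths $\tr$ and $\fa$ are
checkpoints. At a checkpoint $p$, both $c/p$ and $d/p$ are defined.

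If $c/p$ is not a leaf, let $r$ be least such that $c_r/p$ is defined and not a
leaf. Then $c_r/p\in\Pos$. Indeed, let $M$ be the last letter of $c_r$. If $p$
is a prefix of a track of $c$, it consists of a track of $c_{r-1}$ followed by a
proper prefix of some $w_j(M)$. Otherwise $c_{r-1}/p$ is a leaf $j$, and $c_r/p$
is the variable $M_j$. The same holds for $d$.

To expand the goal, require that $c$ and $d$ begin with the same atom. Then
apply the first applicable clause below to each checkpoint $p$.
\begin{enumerate}
\item[(a)] If $d/p$ is a leaf $j$, require that $E$ contains a hypothesis
$y_j=gx$, and call $\Compare(g,c/p)$.
\item[(b)] If $c/p$ is a leaf $j$, require that $E$ contains a hypothesis
$x_j=gy$, and call $\Compare(g,d/p)$.
\item[(c)] Otherwise take $u=c_r/p$ and $v=d_s/p$ in $\Pos$ as above, and
produce $O(u,v)$. For each hypothesis $y_j=gx$ of $O(u,v)$, require a prefix $q$
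of a track of $c$ such that $d_s/q=j$ and $c_r/q$ is defined. Take the first such
$q$ and call $\Split(g,c_r/q)$. Treat the hypotheses $x_j=gy$ in the same way,
with $c,r$ and $d,s$ interchanged.
\end{enumerate}
Observe that the goals produced by these calls of $\Split$ are step goals.

\bigskip

The \emph{test} for variables $P$ and $Q$ calls $\Compare(P,Q)$ and then expands
every goal that is produced, each once. It \emph{accepts} if nothing fails.

\begin{lemma}
\label{lem:count}
There are numbers $G$ and $D$, given by fixed polynomials in $n$ and $e$, such
that the test produces at most $G$ goals, and all terms and tracks that it uses
have length at most $D$. The test runs in time polynomial in the input length
and $e$.
\end{lemma}

\begin{proof}
A term of length $k$ has tracks of length at most $ek+1$. Following a path $p$
increases the length of a term by at most $n|p|$. Thus $\Pos$ consists of at
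most $2ne$ terms of polynomial length. It follows from their definitions that
there are polynomially many overlap goals and step goals, each of polynomial
size.

Expanding one of these produces polynomially many plain goals, again of
polynomial size. Expanding a plain goal produces no further plain goal, because
the terms in its hypotheses are leaves. So there are polynomially many goals in
all. Each expansion follows polynomially many paths of polynomial length
using~\eqref{eq:step}.
\end{proof}

\section{Soundness}
\label{sec:sound}
In this section we show that the test accepts only true equations, for any
choice of the paths $w_i(M)$.

\begin{theorem}[Soundness]
\label{thm:sound}
If the test for $P$ and $Q$ accepts, then $P=Q$.
\end{theorem}

For $h\ge1$, call a goal $(c,d,E)$ \emph{$h$-valid} if $cx\sim_hdy$ for all
pairs $x,y$ that satisfy the hypotheses in $E$ up to $\sim_{h-1}$.

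\begin{lemma}
\label{lem:ops}
If $\Compare(g,d)$ or $\Split(g,d)$ does not fail and produces only $h$-valid
goals, then $g\sim_hd$.
\end{lemma}

\begin{proof}
The claim is clear for leaves. For a plain goal, take $x=y=(\tr,\fa)$. For
$\Split$ with $d=aN_1\cdots N_k$, we show by downward induction on $r$ that
\[
g/p_{r,j}\;\sim_h\;(N_{r+1}\cdots N_k)_j.
\]
For $r=k$ this is one of the requirements. Let $r<k$. If $(N_{r+1})_j$ is a
constant $l$, then $p_{r,j}=p_{r+1,l}$ and the induction hypothesis applies. If
it is a variable, use the corresponding goal with $x=(\tr,\fa)$ and
$y=N_{r+2}\cdots N_k$. Its hypotheses hold by induction.

Since $p_{0,j}=j$, and $g$ and $d$ begin with the same atom, we obtain
$g\sim_hd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
By Lemma~\ref{lem:ops} it is enough to show that all goals produced by the test
are $h$-valid for all $h\ge1$. Let $h\ge0$ and assume that they are $k$-valid for
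$1\le k\le h$. Take one of them, say $(c,d,E)$, and pairs $x,y$ that satisfy $E$
up to $\sim_h$. We prove by induction on $k\le h$ that
\begin{equation}
\label{eq:check}
(c/p)x\sim_k(d/p)y\qquad\text{for every checkpoint $p$.}
\end{equation}
For $k=0$ there is nothing to prove, so let $k\ge1$.

If clause~(a) applies to $p$, then the hypothesis and Lemma~\ref{lem:ops} give
\[
(d/p)y=y_j\sim_kgx\sim_k(c/p)x.
\]
Clause~(b) is symmetric.

Suppose that clause~(c) applies. Write $c=c_r\alpha$ and $d=d_s\beta$ with
$\alpha,\beta\in\Gamma^*$, and put $x'=\alpha x$ and $y'=\beta y$. Then
$(c/p)x=ux'$ and $(d/p)y=vy'$. Because $O(u,v)$ is $k$-valid, it suffices to
check its hypotheses for $x',y'$ up to $\sim_{k-1}$. Consider a hypothesis
$y_j=gx$ and the path $q$ chosen for it. This path is itself a checkpoint, so
\[
y'_j=(d/q)y\sim_{k-1}(c/q)x=(c_r/q)x'.
\]
By Lemma~\ref{lem:ops} we have $c_r/q\sim_kg$, and hence $y'_j\sim_{k-1}gx'$.
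The other hypotheses are symmetric. This proves~\eqref{eq:check}.

Take $k=h$ and $p=\tr,\fa$. Since $c$ and $d$ begin with the same atom, we find
$cx\sim_{h+1}dy$. So the goal is $(h+1)$-valid.
\end{proof}

\section{Completeness for linked specifications}
\label{sec:compl}
In this section we assume that the chosen paths are $e$-linkages, and we show
that the test can then fail only if $P$ and $Q$ differ at polynomial depth.

\begin{theorem}[Completeness]
\label{thm:compl}
There is a number $N_0$, given by a fixed polynomial in $n$ and $e$, such that
the test accepts whenever $P\sim_{N_0}Q$.
\end{theorem}

The proof keeps track of one approximate instance of each goal. A
\emph{$K$-instance} of $(c,d,E)$ consists of words $\xi,\eta\in\Gamma^*$ such
that $c\xi\sim_Kd\eta$ and the hypotheses in $E$ hold up to $\sim_K$ for
$x=\xi$ and $y=\eta$. Its \emph{size} is $\max(|\xi|,|\eta|)$.

\begin{lemma}
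\label{lem:inst}
Let a goal produced by the test have a $K$-instance of size at most $z$. Put
$L=2e(z+2D)+1$ and suppose that $K\ge3D+4L$. Then the expansion of this goal
does not fail, and each goal that it produces has a $(K-3D)$-instance of size at
most $z+2D$.
\end{lemma}

\begin{proof}
Let the goal be $(c,d,E)$ and the instance $(\xi,\eta)$. We will apply
Lemma~\ref{lem:cross} only to words of length at most $z+2D$, so this value of
$L$ serves throughout. The terms $c$ and $d$ begin with the same atom. At a
checkpoint $p$ we have
\begin{equation}
\label{eq:atp}
(c/p)\xi\sim_{K-D}(d/p)\eta.
\end{equation}

\emph{Clause (a).} Here \eqref{eq:atp} reads $\eta_j\sim_{K-D}(c/p)\xi$. Step
goals and plain goals always have a hypothesis for $y_j$. For an overlap goal,
let $q$ be the track of $d$ that ends in $j$. It is a prefix of a track of
$d\eta$, and $(d\eta)/q=\eta_j$. Lemma~\ref{lem:cross}(2), applied to
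$d\eta\sim_Kc\xi$, shows that $c/q$ is defined. So in all cases $E$ contains a
hypothesis $y_j=gx$, and
\[
g\xi\sim_{K-D}(c/p)\xi.
\]
If one of $g$ and $c/p$ is a leaf, they are equal by Lemma~\ref{lem:cross}(3).
Otherwise $(\xi,\xi)$ is a $(K-D)$-instance of the plain goal produced.

\emph{Clause (b).} Here $\xi_j\sim_{K-D}(d/p)\eta$, and $d/p$ is not a leaf. For
an overlap goal the argument is symmetric to the preceding one. For a step goal
or a plain goal, the hypotheses give $\eta\sim_K\sigma\xi$ for some pair
$\sigma$. Then $\xi_j\sim_{K-D}((d/p)\sigma)\xi$, which contradicts
Lemma~\ref{lem:cross}(3). So the clause is never applied to such a goal.

\emph{Clause (c).} Write $c\xi=c_r\xi'$ and $d\eta=d_s\eta'$, where the words
$\xi',\eta'$ have length at most $z+D$. Now \eqref{eq:atp} reads
$u\xi'\sim_{K-D}v\eta'$. Following the tracks of $u$ and $v$ in this relation
gives the hypotheses of $O(u,v)$ up to $\sim_{K-2D}$. Hence $(\xi',\eta')$ is a
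$(K-2D)$-instance of $O(u,v)$.

Consider a hypothesis $y_j=gx$ of $O(u,v)$; the other kind is symmetric. By
Lemma~\ref{lem:cross}(1), applied to $c\xi\sim_Kd_s\eta'$, some prefix $q$ of a
track of $c\xi$ satisfies $d_s/q=j$. Then
\[
(c\xi)/q\;\sim_{K-L}\;\eta'_j\;\sim_{K-2D}\;g\xi'.
\]
By Lemma~\ref{lem:cross}(2), applied to $c\xi=c_r\xi'$, the term $f=c_r/q$ is
defined. So $q$ is a prefix of a track of $c_r$, and hence of $c$. It is the
unique path that meets the requirement of clause~(c). As $|q|\le D$, we obtain
\begin{equation}
\label{eq:split}
g\xi'\sim_{K-2D}f\xi'.
\end{equation}

\emph{The call $\Split(g,f)$.} If $g$ or $f$ is a leaf, they are equal
by~\eqref{eq:split} and Lemma~\ref{lem:cross}(3). Otherwise they begin with the
same atom, say $f=aN_1\cdots N_k$. For $0\le t\le k$ put
\[
\zeta^t=N_{t+1}\cdots N_k\,\xi',
\]
a word of length at most $z+2D$. By Lemma~\ref{lem:cross}(1), applied to
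$g\xi'\sim_{K-2D}f_t\zeta^t$, the tracks of $g\xi'$ pass through different
leaves of $f_t$. Let $p_{t,j}$ be the prefix with $f_t/p_{t,j}=j$. Then
\[
(g\xi')/p_{t,j}\;\sim_{K-2D-L}\;(N_{t+1}\cdots N_k)_j\,\xi'.
\]
Lemma~\ref{lem:cross}(2), with $s=g$ and the pair $\xi'$, shows that
$g/p_{t,j}$ is defined. So $p_{t,j}$ is a prefix of a track of $g$, as required.
Its length is at most $D$, and therefore
\begin{equation}
\label{eq:names}
(g/p_{t,j})\,\xi'\;\sim_{K-3D}\;(N_{t+1}\cdots N_k)_j\,\xi'\;=\;\zeta^t_j.
\end{equation}
Apply Lemma~\ref{lem:cross}(3) to~\eqref{eq:names}. For $t=k$ it gives
$g/p_{k,j}=j$. If $t<k$ and $(N_{t+1})_j$ is a variable $X$, it shows that
$g/p_{t,j}$ is not a leaf. In that case $\zeta^t_j=X\zeta^{t+1}$, and
\eqref{eq:names} for $t$ and $t+1$ says that $(\xi',\zeta^{t+1})$ is a
$(K-3D)$-instance of the step goal produced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
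Take
\[
N_0=3DG+4(4eDG+1).
\]
If $P\sim_{N_0}Q$, then $(\eps,\eps)$ is an $N_0$-instance of the initial goal.
Every goal produced by the test is reached from the initial one in $i<G$
expansions. By induction on $i$, using Lemma~\ref{lem:inst}, it has an
$(N_0-3Di)$-instance of size at most $2Di$. For each $i<G$ this instance
satisfies the numerical condition of that lemma. So no expansion fails.
\end{proof}

\section{Projections and complexity}
\label{sec:main}
In this section we prove Theorem~\ref{thm:main}. Lemma~\ref{lem:base} provides
linkages for the specification of $P$. It remains to find them for the
specification of $Q$, and we obtain them from the tracks of $P$.

The \emph{accessible} variables are generated as follows. The variable $Q$ is
accessible. If $X$ is accessible, with condition $U$ and branch pair $M$, then
$U$ is accessible, and so is each variable $M_j$ for which $U$ has a leaf $j$. In
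the latter step we use a shortest path from $U$ to $j$. Concatenating these
paths gives, for each accessible $X$, a path $p_X$ with
\[
|p_X|\le n\nu\qquad\text{and}\qquad Q/p_X=X\zeta\quad\text{for some pair }\zeta.
\]
Put
\[
e=2(\nu+1)\,n\,(n\nu+1)+1.
\]

\begin{lemma}
\label{lem:transfer}
Suppose that $P\sim_{n\nu+3e}Q$. Let $X$ be accessible, with condition $U$ and
branch pair $M$. Then $P/p_X$ is defined and is not a leaf. Its tracks pass
through different leaves of $U$, and through different leaves of $UM$. The
segments of the tracks between these leaves form an $e$-linkage of $M$.
\end{lemma}

\begin{proof}
The term $c=P/p_X$ is defined, has length at most $n(n\nu+1)$, and satisfies
\[
c\sim_{3e}U(M\zeta)=(UM)\zeta.
\]
In particular it is not a leaf. Apply Lemma~\ref{lem:cross}(1) to both
decompositions, within the specification of $P$, using the $(\nu+1)$-linkages of
Lemma~\ref{lem:base} and $L=e$. For $j\in B$ we obtain prefixes $p_j$ and
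$p_jv_j$ of a track such that $U/p_j=j$ and $M_j/v_j$ is a leaf. Here $p_j$ is
nonempty, so $|v_j|<e$.

For each prefix $q$ of $v_j$ we have $c/p_jq\sim_e(M_j/q)\zeta$. Suppose that
two distinct places of $(v_\tr,v_\fa)$ had $\sim_e$-related values. After
substitution of $\zeta$, two distinct nonempty prefixes of tracks of $c$ would
lead to $\sim_e$-related subtrees. This contradicts Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the following algorithm.
\begin{enumerate}
\item Compute the linkages of Lemma~\ref{lem:base} for the specification of $P$.
\item For each accessible $X$ with a condition $U$ and a branch pair $M$, check
that $P/p_X$ is defined and is not a leaf. Check that its tracks pass through
different leaves of $U$ and through different leaves of $UM$. Reject if a check
fails. Otherwise take the segments between these leaves as the paths $w_j(M)$,
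using the first $X$ if several share $M$.
\item Delete the inaccessible variables from the specification of $Q$, and run
the test of Section~\ref{sec:test} on the disjoint union of the two
specifications.
\end{enumerate}
If step~2 succeeds, then the condition of each accessible variable has both
leaves. So the equations of accessible variables mention only accessible
variables, and step~3 is well defined. All chosen paths have length less than
$e$.

If the algorithm accepts, then $P=Q$ by Theorem~\ref{thm:sound}. Conversely, let
$N=N_0+n\nu+3e$, which is polynomial in $n$ and $\nu$. If $P\sim_NQ$, then by
Lemma~\ref{lem:transfer} step~2 succeeds and all chosen paths are $e$-linkages.
The algorithm then accepts by Theorem~\ref{thm:compl}. This proves part~(1) and
the correctness of the algorithm. Part~(2) follows from Lemma~\ref{lem:count}.

For part~(3), recall that $\nu\le4^n$, so all data have size $2^{O(n)}$. We
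arrange the computation as a fixed number of stages. These write out the
shortest paths, the results of step~2, the set $\Pos$, all overlap goals, all
step goals, and the plain goals produced by these and by the initial call. A
last stage writes out the graph that records which goals fail and which goals
produce which others. Each stage needs only polynomial work space, as we now
check.

Shortest paths are read off their straight-line programs, and accessibility is
computed in polynomial time. The later stages use counters of $O(n)$ bits,
copying and comparison, and one further operation: following a given path in a
given term by rule~\eqref{eq:step}. Each bit of the result of this operation is
computed by a machine with a pushdown store, which uses logarithmic work space
and polynomial time in the length $\ell$ of its input. Languages accepted by
such machines are decidable in space $O(\log^2\ell)$~\cite{Ruz80}, and here
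$\log\ell=O(n)$.

The outputs of the stages need not be stored, since each symbol can be
recomputed when it is read. Finally, whether a failing goal is reachable from
the initial goal is decidable in space quadratic in the logarithm of the size of
the graph~\cite{Sav70}. The total space is polynomial.
\end{proof}

\section{More truth values}
\label{sec:many}
In this section we let $B$ have any number $m\ge2$ of elements. An atom then has
$m$ answers, pairs become $m$-tuples, and an equation $X=UM$ describes a case
distinction on the value of $U$. In pushdown terms, a pop can now pass on $m$
different states. Call $M$ \emph{skew} if
\[
\min_\sigma\;\sum_{i\in B}\|M_i\|_{\sigma(i)},
\]
taken over the permutations $\sigma$ of $B$, is finite and is attained only
once. In min-plus algebra, matrices with this property are called strongly
regular~\cite{But10}.

\begin{theorem}
Suppose that all branch tuples in the specification of $P$ are skew, and let the
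specification of $Q$ be arbitrary. Then $P\sim_NQ$ implies $P=Q$ for some
$N=(mn\nu)^{O(m)}$. Equality is decidable in polynomial space, also when $m$ is
part of the input.
\end{theorem}

\begin{proof}
Linkages now consist of $m$ paths, and terms have $m$ tracks. In
Lemma~\ref{lem:base}, take shortest paths from $M_i$ to $\sigma(i)$ for the
optimal $\sigma$. If two of them had $\sim_{\nu+1}$-related values, exchanging
their remainders would give a second optimal permutation.

In Lemma~\ref{lem:cross}, the $m$ tracks pass through pairwise different leaves
of $s$, and hence through a leaf $j$ for each $j\in B$. This is the only property
of $B$ that the subsequent proofs use, apart from counting. A step goal now
involves $m+1$ prefixes, so $G=(mn\nu)^{O(m)}$, while $D$ is unchanged. Since
$\nu\le2^{mn}$, the logarithm of the size of all data is polynomial in $m$ and
$n$. The space analysis therefore carries over.
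\end{proof}

\section{Conclusions}
\label{sec:conc}
For a nondegenerate specification, the infinitely many finite equations that
define equality in the projective limit model reduce to one equation of
single-exponential depth. This holds for any pattern of guarded recursion, and
against any other specification. The reason is that two fixed evaluation paths
meet both continuations of every decomposition. A stack of pending continuations
can therefore be checked one branch pair at a time, with each pair named by two
positions on these paths.

Two questions remain open. First, we have no comparable bound when both
specifications are degenerate. Degenerate branch pairs arise when the value of a
condition is discarded, as in $X\vee\tr$. They also arise in loops that can
return only one value, such as \emph{while $\neg a$ do $b$} in~\cite{BP08}. One
continuation can then be expressed in terms of the other, and
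Lemma~\ref{lem:cross} fails. Second, the exponential depth is necessary, but we
prove no matching lower bound on the complexity. Equality may well be decidable
in polynomial time even when the norm is exponential.

\paragraph{Related work.}
\begin{enumerate}
\item
Proposition algebra, its projective limit model and linear specifications are
due to Bergstra and Ponse~\cite{BP08}. Evaluation trees are developed
in~\cite{BP15}. The logic of the binary connectives is studied
in~\cite{BPS10,PS17}; the completeness proof for finite statements
in~\cite{PS17} uses unique decompositions of evaluation trees.

\item
S\'enizergues~\cite{Sen01} proved that equivalence of deterministic pushdown
automata is decidable. Stirling~\cite{Sti02} gave a primitive recursive bound;
see also Jan\v{c}ar~\cite{Jan14}. Our specifications are first-order grammars
of arity two in the sense of~\cite{Jan12}. The hypotheses of an overlap goal
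express a continuation on one side as a subtree on the other. This is a form of
the balancing step used in those proofs. The use of disjoint paths to keep the
number of goals polynomial is, as far as we know, new. Its underlying idea is the
easy direction of Menger's theorem: $m$ disjoint paths meet every vertex of a
separating set of size $m$.

\item
Korenjak and Hopcroft~\cite{KH66} decided equivalence of simple grammars.
Caucal~\cite{Cau89} obtained a running time polynomial in the size and the norm,
and Theorem~\ref{thm:main}(2) is a two-exit counterpart of that result.
Hirshfeld, Jerrum and Moller~\cite{HJM96} removed the dependence on the norm by
working with compressed words. Simple grammars with nonterminating variables are
treated in~\cite{PSV24}. The soundness argument in Section~\ref{sec:sound}
follows the pattern of Courcelle's self-proving relations~\cite{Cou83}.
\end{enumerate}

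\end{document}
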